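\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ques}[thm]{\bf Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ov}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
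\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Non-optimal levels in higher rank]{Non-optimal levels of the trivial automorphic representation in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an inner form of a split simple group over $\Q$ with $G(\R)$ compact, and let $\ell>h+1$ be a prime, where $h$ is the Coxeter number. Let $S$ consist of an even number of primes at which $G$ splits, at least half of them congruent to $1$ modulo $\ell$. We prove that the trivial automorphic representation of $G$ is congruent modulo $\ell$ to one that is Steinberg at every prime of $S$ and has any prescribed level outside $S$. When all the primes are $1$ modulo $\ell$, the space of such forms has dimension at least exponential in $\#S$. The proof evaluates cup products of tame symbols on cycles obtained from two bad reductions of Shimura curves.
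\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Mazur \cite{Ma} determined the prime levels at which a newform of weight $2$ has mod $\ell$ Galois representation $1\oplus\chi_\ell$, where $\chi_\ell$ is the cyclotomic character. Ribet and Yoo \cite{Yoo} studied the same problem at square-free levels. When all the operators $U_p$ act by $1$, it asks whether the trivial automorphic representation of $\PGL_2$ is congruent to one that is Steinberg at given primes and unramified elsewhere. In this form the problem makes sense for groups of any rank. The usual route to level raising, through Ihara's lemma as in \cite{DT}, is obstructed here by the trivial representation itself.

Let $G$ be a connected, absolutely almost simple group over $\Q$ with $G(\R)$ compact. Let $r$ be its absolute rank and $h$ its Coxeter number. Let $S=\{p_1,\dots,p_t\}$ be a set of $t\geq 1$ primes at which $G$ splits. A \emph{level} is a compact open subgroup $K=\prod_{p\notin S}K_p$ of $G(\A^S)$, where $\A^S$ is the ring of finite adeles away from $S$.

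\begin{ques}
Is there an automorphic representation of $G$, trivial at infinity, Steinberg at $p_1,\dots,p_t$ and with a non-zero $K$-fixed vector, whose spherical Hecke eigenvalues are congruent modulo a prime above $\ell$ to those of the trivial representation?
\end{ques}

If so, we follow \cite{Yoo} and call $(p_1,\dots,p_t)$ \emph{admissible at level $K$}. We write $\cA_S(K)_\m$ for the space of forms that these representations contribute (see Section \ref{sec:notation}). For $1\leq k\leq a\leq 2k$, let $\cE(r,k,a)$ be the set of $e\in\{0,1,\dots,r\}^{2k}$ such that
\[
e_i=0\ \text{ for } i>a,\qquad \sum_i e_i=rk,\qquad e_1+\dots+e_{2j-1}\geq rj\ \text{ for } 1\leq j\leq k .
\]
It contains $(r,\dots,r,0,\dots,0)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be an inner form of a split group, and let $\ell>h+1$. Assume that $t=2k$ and that $p_1\equiv\dots\equiv p_a\equiv 1\pmod\ell$ for some $a\geq k$. Then $(p_1,\dots,p_t)$ is admissible at every level $K$, and
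\[
\dim\cA_S(K)_\m\ \geq\ \#\cE(r,k,a).
\]
If $a=t$, the right-hand side is at least $(r+1)^{t-2}/(2rk^2)$.
\end{thm}

The theorem covers all groups of types $A_1$, $B_r$, $C_r$, $G_2$, $F_4$, $E_7$ and $E_8$ that are compact at infinity, and the inner forms of type $D_r$ with $r$ even. No auxiliary prime enters the level, and no congruence is imposed on $p_{a+1},\dots,p_t$. For instance, the definite form of $E_8$ splits at every prime. For $\ell>31$, any prime $q\equiv1\pmod\ell$ and any other prime $p$, it has a representation congruent to the trivial one that is Steinberg at $p$ and $q$ and unramified elsewhere.

Combined with Arthur's classification \cite{Ar,Ta}, which is used nowhere else in this article, the theorem gives non-optimal levels of reducible Galois representations of large dimension.

\begin{cor}\label{cor:GL}
Let $r\equiv 0$ or $3\pmod 4$ and $\ell>2r+1$, and let $p_1,\dots,p_{2k}$ be distinct primes of which the first $a\geq k$ are $1$ modulo $\ell$. Then
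$1\oplus\chi_\ell\oplus\dots\oplus\chi_\ell^{2r-1}$
arises from at least $\#\cE(r,k,a)$ self-dual, regular algebraic, cuspidal representations of $\GL_{2r}$ over $\Q$ of weight zero that are Steinberg at each $p_i$ and unramified at all other primes.
\end{cor}

The same statement for $r=1$ is false, by a theorem of Ribet recalled in Section \ref{sec:earlier}. So the obstruction that he found for pairs of primes is absent in dimensions $6, 8, 14, 16,\dots$.

We prove two further results. The first is an analogue of Mazur's theorem at prime level. The second applies to all $G$ and all $\ell$, but restricts half of the primes to Chebotarev sets.

\begin{thm}\label{thm:prime}
Let $G$ be of type $G_2$, or of type $C_r$ with $r$ even, and let $\ell>h+1$. If $G$ splits at a prime $q\equiv1\pmod\ell$, then $(q)$ is admissible at every level.
\end{thm}

\begin{thm}\label{thm:all}
Let $G$ and $\ell$ be arbitrary. Let $p_1,\dots,p_k$ be distinct primes at which $G$ splits, and let $K$ be a level away from them. There are sets $\mathcal P_1,\dots,\mathcal P_k$ of primes of positive density such that, for all distinct $q_j\in\mathcal P_j$, the tuple $(q_1,\dots,q_k,p_1,\dots,p_k)$ is admissible at the level obtained from $K$ by omitting the factors at the $q_j$.
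\end{thm}

The method is as follows. Forms that are Steinberg at $S$ make up the homology of $S$-arithmetic groups in the top degree $rt$. Any cohomology class of the abstract group $G(\Q)$ in this degree defines an Eisenstein linear form on that homology. The tame symbol at a prime $q\equiv 1\pmod\ell$ gives a class of degree $2$, and we take products of these classes. The difficulty is to find cycles on which the products do not vanish. We reduce this to a definite quaternion algebra. There we remove two primes from $S$ at a time, by uniformizing a Shimura curve at one of them and taking residues at its supersingular points at the other.

Section \ref{sec:earlier} reviews earlier work, and Section \ref{sec:methods} sets up the level raising criterion. Quaternion algebras are treated in Section \ref{sec:quat}. Theorem \ref{thm:main} and Corollary \ref{cor:GL} are proved in Section \ref{sec:even}, and Theorems \ref{thm:prime} and \ref{thm:all} in Section \ref{sec:other}. The appendix collects the facts on Shimura curves that we use.

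\subsection{Notation}\label{sec:notation}
Fix an isomorphism $\C\simeq\ov\Q_\ell$. Put
\[
\cA_S(K):=\bigoplus_\pi\big((\pi^S)^K\big)^{\oplus m(\pi)},
\]
where $\pi$ runs over the automorphic representations of $G$ with $\pi_\infty$ trivial and $\pi_p$ Steinberg for all $p\in S$. Here $m(\pi)$ is the multiplicity of $\pi$, and $\pi^S$ is its component on $G(\A^S)$.

Let $\T$ be the tensor product of the Hecke algebras $\Z_\ell[K_p\backslash G(\Q_p)/K_p]$ over the primes $p\notin S$ with $K_p$ hyperspecial. It acts on the trivial representation through $\deg:\T\to\Z_\ell$. The \emph{Eisenstein ideal} is $\cI:=\ker(\deg)$, and $\m:=(\ell,\cI)$. The space $\cA_S(K)_\m$ is the sum of the eigenspaces of $\T$ whose eigenvalues are congruent to $\deg$ modulo the maximal ideal of $\ov\Z_\ell$.

Throughout, $R:=\Z/\ell^n\Z$ with $n\geq 1$, and we embed $R$ in $\Q_\ell/\Z_\ell$. For each prime $q\equiv 1\pmod{\ell^n}$ we fix a surjection $\log_q:\F_q^\times\to R$. Group cohomology is that of abstract groups, except that $H^*_{\mathrm{sm}}$ denotes cohomology in the category of smooth modules over a $p$-adic group. For a quaternion algebra $D$, the group of elements of reduced norm $1$ is $D^1$. An \emph{$S$-congruence subgroup} of $D^1$ is its intersection with a compact open subgroup of $D^1(\A^S)$.

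\section{Earlier work}\label{sec:earlier}
\subsection{Rank one}
Let $\ell\geq5$ be prime to $p_1\cdots p_t$. Call the tuple \emph{classically admissible} if $1\oplus\chi_\ell$ arises from a newform of weight $2$ for $\Gamma_0(p_1\cdots p_t)$ with all $U_{p_i}=1$.

\begin{thm}[Mazur, Ribet; see {\cite[\S\S1--2]{Yoo}}]\label{thm:ribet}
A classically admissible tuple contains a prime congruent to $1$ modulo $\ell$, and the converse holds for odd $t$. If $q\equiv1$ and $p\not\equiv1\pmod\ell$, then $(q,p)$ is classically admissible if and only if $p$ is an $\ell$-th power modulo $q$.
\end{thm}

A definite quaternion algebra ramifies at an odd number of primes. So for $r=1$ the existence statement in Theorem \ref{thm:main} corresponds to the case of odd $t$ above. Yoo \cite{Yoo} also gives sufficient conditions for even $t\geq4$ and for other signs. Later results for $\GL_2$ include \cite{WWE,Deo,LPW}.

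\subsection{Higher rank}
The closest result is that of Martin and Wakatsuki \cite{MW}. They show that if $\ell$ divides the mass of a level, then some non-constant form of that level is congruent to the constant function. They obtain a Steinberg component for unitary groups of division algebras, which are compact modulo the center at a finite place. For $\SO_5$ and $G_2$, they report that their congruences appear to be endoscopic.

Sorensen \cite{So} raises the level on general definite groups, and obtains a Steinberg component when the local rank is one. Level raising to the Steinberg representation on unitary groups of higher rank is studied in \cite{AT,NT,Th}. Fintzen and Shin \cite{FS} construct congruences to forms that are supercuspidal at $\ell$. Finally, symmetric powers \cite{NT} give representations as in Corollary \ref{cor:GL} when the tuple is classically admissible.

Several ingredients of our proof have precedents. The relation between $K_2$ and Eisenstein classes is a theme of Calegari and Venkatesh \cite{CV}. That metaplectic extensions need not split over arithmetic groups goes back to Deligne \cite{De}. Comparing the reductions of Shimura curves at two primes is Ribet's technique \cite{R89,R90}. Lemma \ref{lem:res} is a version of Mazur's result that the Shimura subgroup injects into the component group \cite[II.11]{Ma}.

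\section{Level raising methods}\label{sec:methods}
\subsection{Steinberg forms as homology classes}
Put $d:=rt$ and
\[
M:=H_d\big(G(\Q),\Z_\ell[G(\A^S)/K]\big).
\]
The algebra $\T$ acts on the coefficients, and hence on $M$.

\begin{prop}\label{prop:M}
The $\Z_\ell$-module $M$ is finitely generated, and $\Hom(M,\ov\Q_\ell)\simeq\cA_S(K)$ as $\T$-modules. If $G(\Q)$ has no element of order $\ell$, then $M$ is torsion-free. In general, its torsion is killed by $[K_u:K_u']$, for any prime $u\notin S$ and any torsion-free open subgroup $K'_u\subset K_u$.
\end{prop}
\begin{proof}
The product $\mathcal B$ of the Bruhat--Tits buildings at the primes of $S$ is a contractible complex of dimension $d$. The group $G(\Q)$ acts on $\mathcal B\times G(\A^S)/K$ with finite stabilizers and finitely many orbits of cells. Hence $M$ is finitely generated. If the stabilizers have order prime to $\ell$, then $M$ is the module of $d$-cycles in the coinvariants of the cellular chain complex. These coinvariants are free over $\Z_\ell$, so $M$ is torsion-free. This applies when $G(\Q)$ has no element of order $\ell$. It also applies after $K_u$ is replaced by $K'_u$, and the transfer map then gives the last assertion.

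Let $G_S=\prod_{p\in S}G(\Q_p)$. By \cite[XIII.1]{BW}, $\Hom(M,\ov\Q_\ell)$ is the sum of the spaces $H^d_{\mathrm{sm}}(G_S,\pi_S)\otimes(\pi^S)^K$ over the automorphic $\pi$ that are trivial at infinity, with multiplicities. By Casselman's theorem \cite[X.4]{BW}, an irreducible admissible representation of $G(\Q_p)$, for $p\in S$, has no cohomology above degree $r$. In degree $r$ its cohomology is a line if it is the Steinberg representation, and zero otherwise. The K\"unneth formula finishes the proof.
\end{proof}

\begin{cor}\label{cor:crit}
Let $c_1,\dots,c_N\in H^d(G(\Q),R)$ and $z_1,\dots,z_N\in H_d(G(\Q)\cap K,\Z)$.
\begin{enumerate}
\item If the matrix $(\pair{c_i}{z_j})$ is invertible, then $M/\cI M$ surjects onto $R^N$. If moreover $G(\Q)$ has no element of order $\ell$, then $\dim\cA_S(K)_\m\geq N$.
\item If $[K_u:K'_u]\pair{c_1}{z_1}\neq0$ for some $K'_u$ as above, then $\cA_S(K)_\m\neq0$.
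\end{enumerate}
\end{cor}
\begin{proof}
The augmentation $\Z_\ell[G(\A^S)/K]\to\Z_\ell$ is equivariant for $G(\Q)$, and for $\T$ acting on $\Z_\ell$ through $\deg$. So the composite
\[
\Phi_i:M\longrightarrow H_d(G(\Q),\Z_\ell)\xrightarrow{\ c_i\ }R
\]
kills $\cI M$. By Shapiro's lemma, $H_d(G(\Q)\cap K,\Z_\ell)$ is a summand of $M$, and $\Phi_i(z_j)=\pair{c_i}{z_j}$. In (1), the $\Phi_i$ give the surjection. If $M$ is torsion-free, it follows that $M_\m$ has rank at least $N$. In (2), the map $[K_u:K'_u]\Phi_1$ is non-zero and kills both $\cI M$ and the torsion of $M$. So $M_\m$ has positive rank.
\end{proof}

\subsection{The classes defined by tame symbols}
Let $q\equiv1\pmod{\ell^n}$ be a prime at which $G$ splits. The stable group $\SL(\Q_q)$ has a universal central extension by $K_2(\Q_q)$. Push it out by the tame symbol $K_2(\Q_q)\to\F_q^\times$ followed by $\log_q$, and pull it back by the adjoint representation of $G$. This gives a topological central extension of $G(\Q_q)$, with class
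\[
\omega_q\in H^2(G(\Q_q),R).
\]
We use the same letter for its restriction to $G(\Q)$. The tame symbol kills $K_2(\Z_q)$, and a compact group stabilizes a lattice. Therefore $\omega_q$ vanishes on every compact subgroup of $G(\Q_q)$.

Let $T$ be a split maximal torus over $\Q_q$, with cocharacter group $X_*$. Define a positive definite form on $X_*$ by
\[
b(\lambda,\mu):=\sum_{\alpha\ \text{a root}}\pair\alpha\lambda\pair\alpha\mu .
\]
An element $x\in T(\Q_q)=X_*\otimes\Q_q^\times$ has a valuation $\ord_q x\in X_*$, and an element $y\in X_*\otimes\Z_q^\times$ has a logarithm $\log_qy\in X_*\otimes R$. Write $x\wedge y$ for the image of the fundamental class of $\Z^2$ under $(i,j)\mapsto x^iy^j$. The commutator of lifts of two diagonal matrices is the product of the symbols of their entries \cite[\S8]{Mi}. Hence, with a sign that depends only on conventions,
\begin{equation}\label{eq:comm}
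\pair{\omega_q}{x\wedge y}=\pm\, b(\ord_qx,\log_qy).
\end{equation}
For a coroot, $b(\alpha^\vee,\alpha^\vee)$ is $4h^\vee$, $8h^\vee$ or $12h^\vee$, where $h^\vee\leq h$ is the dual Coxeter number. So it is a unit in $R$ if $\ell>h+1$.

Now write $\SL_2(\Q_q)=P_0*_JP_1$, where $P_0=\SL_2(\Z_q)$, $J$ is the upper triangular Iwahori subgroup, and $P_1$ is the other maximal compact subgroup containing $J$. Let $\sigma_q:J\to R$ be $\log_q$ of the upper left entry. With $\partial$ the Mayer--Vietoris boundary map, put
\[
\theta_q:=\partial\sigma_q\in H^2_{\mathrm{sm}}(\SL_2(\Q_q),R).
\]

\begin{lem}\label{lem:theta}
We have $\theta_q^2=0$. If $\ell>h+1$ and $\varphi:\SL_2\to G$ is the homomorphism over $\Q_q$ attached to a root, then $\varphi^*\omega_q=u\theta_q$ in $H^2(\SL_2(\Q_q),R)$ for some $u\in R^\times$.
\end{lem}
\begin{proof}
Since $\theta_q$ vanishes on $J$, we have $\theta_q^2=\partial(\sigma_q\cup\theta_q|_J)=0$. The class $\varphi^*\omega_q$ vanishes on $P_0$ and $P_1$, so it is the boundary of a homomorphism $J\to R$. As $J$ is an extension of $\F_q^\times$ by an $\ell$-divisible group, this homomorphism is $u\sigma_q$ for some $u\in R$. By \eqref{eq:comm}, $\varphi^*\omega_q$ takes a unit value on some cycle. So $u$ is a unit.
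\end{proof}

\section{Cup products on definite quaternion algebras}\label{sec:quat}
In this section $\ell$ is any prime. Let $D$ be a definite quaternion algebra over $\Q$ that splits at every prime of $S=\{p_1,\dots,p_{2k}\}$, with chosen isomorphisms $D\otimes\Q_{p_i}\simeq M_2(\Q_{p_i})$. Assume that $p_1\equiv\dots\equiv p_a\equiv1\pmod{\ell^n}$. For a subset $Q\subset\{1,\dots,a\}$ with $k$ elements, put
\[
\theta_Q:=\prod_{i\in Q}\theta_{p_i}\in H^{2k}(D^1,R).
\]
Call $Q$ a \emph{ballot set} if its $j$-th smallest element is at most $2j-1$ for every $j$. Order $\Z^{2k}$ by declaring $e'<e$ when the last non-zero coordinate of $e-e'$ is positive. This is a total order compatible with addition. We order subsets through their indicator vectors $1_Q$.

\begin{thm}\label{thm:quat}
Let $\Gamma$ be any $S$-congruence subgroup of $D^1$, and let $Q$ be a ballot set. There is a class $z\in H_{2k}(\Gamma,\Z)$ such that $\pair{\theta_Q}z=1$, and $\pair{\theta_{Q'}}z=0$ for all $k$-element sets $Q'<Q$.
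\end{thm}

\subsection{Removing two primes}
Let $p$ and $q$ be distinct primes of $S$ with $q\equiv1\pmod{\ell^n}$. Put $S':=S\setminus\{p,q\}$ and $\cG:=\prod_{v\in S'}\SL_2(\Q_v)$. Let $D'$ be the definite quaternion algebra of discriminant $pq\cdot\operatorname{disc}D$. Let $U^S\subset D^\times(\A^S)$ be a compact open subgroup that is small in the sense of Appendix \ref{app}, and let $\Gamma:=D^1\cap U^S$. This group is torsion-free.

\begin{prop}\label{prop:transfer}
There exist isomorphisms $D'\otimes\Q_v\simeq M_2(\Q_v)$ for $v\in S'$, an $S'$-congruence subgroup $\Gamma'$ of $D'^1$, a unit $u\in R^\times$, and homomorphisms
\[
\Psi:H^{i+2}(\Gamma,\Q_\ell/\Z_\ell)\longrightarrow H^i(\Gamma',\Q_\ell/\Z_\ell)
\]
such that $\Psi(y)=0$ and $\Psi(\theta_q\cup y)=uy$ for all $y\in H^*_{\mathrm{sm}}(\cG,R)$ of even degree.
\end{prop}

Here a class with coefficients in $R$ stands for its image under $R\subset\Q_\ell/\Z_\ell$.

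\begin{proof}
Let $A$ be $R$ or $\Q_\ell/\Z_\ell$. Every construction below is natural in $A$. The letter $U$ denotes a compact open subgroup of $\prod_{v\in S'}\GL_2(\Q_v)$, and $U^1:=U\cap\cG$.

\emph{Step 1: an edge map.} Restriction from smooth $\cG$-modules to $\Gamma$-modules is exact. Its right adjoint is $F_\Gamma(-)=\varinjlim_U\Fun(\cG/U^1,-)^\Gamma$, with $\cG$ acting by right translation. So there is a Leray spectral sequence
\[
H^i_{\mathrm{sm}}(\cG,V^j(A))\Longrightarrow H^{i+j}(\Gamma,A),\qquad
V^j(A):=\varinjlim_UH^j(\Gamma,\Fun(\cG/U^1,A)).
\]
For $A=R$ it is linear over $H^*_{\mathrm{sm}}(\cG,R)$.

Since $D$ splits at $p$, strong approximation shows that $\Gamma$ is dense in $\cG\times\SL_2(\Q_q)$. Hence $V^j(A)=\varinjlim H^j(\Gamma\cap U,A)$. For $P\in\{P_0,P_1,J\}$, put $\Gamma_P(U):=\Gamma\cap U\cap P$. This is a torsion-free cocompact lattice in $\SL_2(\Q_p)$, so it is free of finite rank. The action on the tree at $q$ gives $\Gamma\cap U=\Gamma_{P_0}(U)*_{\Gamma_J(U)}\Gamma_{P_1}(U)$. Therefore $V^j(A)=0$ for $j>2$, and
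\begin{equation}\label{eq:V2}
V^2(A)=\varinjlim_U\ \coker\Big(\Hom(\Gamma_{P_0}(U),A)\oplus\Hom(\Gamma_{P_1}(U),A)\to\Hom(\Gamma_J(U),A)\Big).
\end{equation}
The top row of the spectral sequence gives edge maps
\[
\varepsilon:H^{i+2}(\Gamma,A)\longrightarrow H^i_{\mathrm{sm}}(\cG,V^2(A)).
\]
We have $\varepsilon(1)=0$ for reasons of degree. By linearity,
\begin{equation}\label{eq:edge}
\varepsilon(y)=0,\qquad\varepsilon(\theta_q\cup y)=\varepsilon(\theta_q)\cup y .
\end{equation}
The element $\varepsilon(\theta_q)\in V^2(R)^{\cG}$ is represented in \eqref{eq:V2} by the restriction of $\sigma_q$.

\emph{Step 2: uniformization at $p$.} Consider the rigid curves
\[
Y_P(U):=\Gamma\backslash\big(\Omega\times\cG/U^1\times\SL_2(\Q_q)/P\big)\simeq\Gamma_P(U)\backslash\Omega ,
\]
where $\Omega$ is the $p$-adic upper half plane over $\C_p$. An element of $D^\times$ whose reduced norm is a unit at every prime lies in $D^1$. So by Theorem \ref{thm:CD}, $Y_J(U)$ is a geometric component of the Shimura curve $X_0$ of Appendix \ref{app} with level $U^SU$ away from $pq$. Likewise $Y_{P_0}(U)$ and $Y_{P_1}(U)$ are geometric components of the curve $X$, and the projections from $Y_J(U)$ to them are the two degeneracy maps. Changes of $U$ and right translations by $\cG$ are induced by the corresponding maps of Shimura curves. In particular, all these curves and maps are defined over $\ov\Q$.

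A homomorphism $\Gamma_P(U)\to A$ has finite image, so it defines a finite \'etale cover of $Y_P(U)$. By rigid GAGA we obtain maps
\[
\Hom(\Gamma_P(U),A)\longrightarrow H^1_{\text{\'et}}(Y_P(U)_{\ov\Q},A).
\]
They commute with the projections and are $\cG$-equivariant in the limit over $U$. By Theorem \ref{thm:CD} again, $\sigma_q$ goes to the class of the subcover of degree $\ell^n$ of $X_1\to X_0$, restricted to $Y_J(U)$.

\emph{Step 3: residues at $q$.} Now regard the same curves over $\ov\Q_q$. Let $\Sigma(U)$ be the set of supersingular points on the reduction of $Y_J(U)$. The map $Y_J(U)\to Y_{P_0}(U)$ has degree $q+1$, so $Y_J(U)$ is the full inverse image of $Y_{P_0}(U)$. Its reduction is connected and consists of two copies of the reduction of $Y_{P_0}(U)$. Hence $\Sigma(U)$ is non-empty.

Choose $s\in\varprojlim_U\Sigma(U)$. By Theorem \ref{thm:DR}(3), for suitable isomorphisms $D'\otimes\Q_v\simeq M_2(\Q_v)$, the stabilizer of $s$ in $\cG$ contains an $S'$-congruence subgroup $\Gamma'$ of $D'^1$. We may take $\Gamma'$ torsion-free. Send $\xi\in\Hom(\Gamma_J(U),A)$ to the function $g\mapsto\res_{sg}(\xi)$ on $\Gamma'\backslash\cG/U^1$. By \eqref{eq:V2} and Lemma \ref{lem:res}(1),(2), this defines a $\cG$-equivariant map
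\[
\rho:V^2(A)\longrightarrow F_{\Gamma'}(A).
\]
The function $\rho(\varepsilon(\theta_q))$ is $\cG$-invariant, so it is a constant $u$. By Lemma \ref{lem:res}(3), $u\in R^\times$.

Finally, $\Gamma'$ meets every compact subgroup of $\cG$ trivially. So the higher derived functors of $F_{\Gamma'}$ vanish, and $H^i_{\mathrm{sm}}(\cG,F_{\Gamma'}(A))=H^i(\Gamma',A)$. Under this identification, the inclusion of the constant functions induces restriction from $\cG$ to $\Gamma'$. Put $\Psi:=\rho\circ\varepsilon$. The two formulas now follow from \eqref{eq:edge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quat}}
We first prove the following claim, for all $D$ and $\Gamma$ at once, by induction on $k$: \emph{if $f=\sum_{Q'\leq Q}c_{Q'}\theta_{Q'}$, with $c_{Q'}\in R$, vanishes on $H_{2k}(\Gamma,\Z)$, then $c_Q=0$.} The hypothesis says that $f$ is zero in
\[
H^{2k}(\Gamma,\Q_\ell/\Z_\ell)=\Hom(H_{2k}(\Gamma,\Z),\Q_\ell/\Z_\ell).
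\]

The case $k=0$ is trivial, so let $k\geq1$. The hypothesis passes to subgroups, so we may assume that $\Gamma$ is as in Proposition \ref{prop:transfer}. Let $i:=\max Q$. Since $Q$ is a ballot set, $i\leq2k-1$. Take $q:=p_i$ and $p:=p_{2k}$. Every $Q'\leq Q$ lies in $\{1,\dots,i\}$, so
\[
f=\theta_q\cup y+y',\qquad y=\sum_{Q'\leq Q,\ i\in Q'}c_{Q'}\theta_{Q'\setminus\{i\}},
\]
where $y$ and $y'$ are polynomials in $\theta_{p_1},\dots,\theta_{p_{i-1}}$. Both come from $H^*_{\mathrm{sm}}(\cG,R)$. Hence $uy=\Psi(f)=0$ in $H^{2k-2}(\Gamma',\Q_\ell/\Z_\ell)$. Number the primes of $S'$ in the order inherited from $S$. Then $Q\setminus\{i\}$ is a ballot set for $S'$, and $Q'\setminus\{i\}\leq Q\setminus\{i\}$ for every term of $y$. The induction hypothesis for $D'$ gives $c_Q=0$, and the claim follows.

Let $N$ be the image of the map $z\mapsto(\pair{\theta_{Q'}}z)_{Q'\leq Q}$ from $H_{2k}(\Gamma,\Z)$ to a free $R$-module. The claim says that the basis vector indexed by $Q$ lies in $N^{\perp\perp}$ for the standard pairing. Over $R$ we have $N^{\perp\perp}=N$, and this proves the theorem. \qed

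\section{Admissible tuples for even $t$}\label{sec:even}
In this section $G$ is an inner form of a split group and $\ell>h+1$.

\subsection{Subgroups of maximal rank}
\begin{lem}\label{lem:tors}
The group $G(\Q)$ has no element of order $\ell$.
\end{lem}
\begin{proof}
Such an element would reduce to an element of order $\ell$ in $G(\F_p)$ for almost all $p$. The order of $G(\F_p)$ is a power of $p$ times $\prod_i(p^{d_i}-1)$, where the degrees $d_i$ satisfy $d_i\leq h<\ell-1$. This is prime to $\ell$ when $p$ is a primitive root modulo $\ell$.
\end{proof}

\begin{lem}\label{lem:sub}
There is a maximal torus $T\subset G$ over $\Q$, split at every prime of $S$, on whose characters $\Gal(\ov\Q/\Q)$ acts through $\pm1$. Moreover, there are definite quaternion algebras $D_1,\dots,D_r$, split at $S$, and a homomorphism
\[
\iota:D_1^1\times\dots\times D_r^1\longrightarrow G
\]
over $\Q$ whose restriction to each factor is attached to a root of $T$.
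\end{lem}
\begin{proof}
Since $G(\R)$ is compact, complex conjugation acts by $-1$ on the characters of any maximal torus over $\Q$. Since $G$ is of inner type, the Galois group acts through the Weyl group $W$. So $-1\in W$, and the center $Z$ of the simply connected cover of $G$ is killed by $2$.

Choose an imaginary quadratic field $E$ in which the primes of $S$ split, and in which the finitely many primes where $G$ is not split are inert. Over a $p$-adic field an inner form is determined by its class in $H^2$ with coefficients in $Z$, and this class dies in every quadratic extension. So $G$ splits over every completion of $E$. By the Hasse principle for adjoint groups \cite[Chapter 6]{PlR}, it splits over $E$.

Intersect a Borel subgroup over $E$ with its Galois conjugate. The result $T$ is a connected solvable group over $\Q$ that contains a maximal torus. Its unipotent radical is trivial because $G(\R)$ is compact. So $T$ is a maximal torus split by $E$, which proves the first assertion.

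Each pair of roots $\pm\alpha$ is Galois stable, so it defines a subgroup of type $A_1$ over $\Q$. Its simply connected cover is $D^1$ for a definite quaternion algebra $D$ split by $E$. Since $-1\in W$, there are $r$ mutually strongly orthogonal roots. The corresponding subgroups commute, and they give $\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume that $p_1\equiv\dots\equiv p_a\equiv1\pmod{\ell^n}$; the theorem needs only $n=1$. Put $\cE:=\cE(r,k,a)$. For $e\in\cE$, define
\[
c_e:=\prod_{j\leq a}\omega_{p_j}^{\,e_j}\in H^{2rk}(G(\Q),R).
\]

We next construct a cycle $z_e$. List each index $j$ with multiplicity $e_j$, as $x_1\leq\dots\leq x_{rk}$, and put
\[
Q_i:=\{x_i,x_{i+r},\dots,x_{i+(k-1)r}\}\qquad(1\leq i\leq r).
\]
The listed elements of $Q_i$ are distinct because $e_j\leq r$. The $j$-th of them is at most $x_{jr}\leq2j-1$. So each $Q_i$ is a ballot set, and $\sum_i1_{Q_i}=e$. Take $\iota$ from Lemma \ref{lem:sub}, and choose $S$-congruence subgroups $\Gamma_i\subset D_i^1$ with $\iota(\prod\Gamma_i)\subset K$. Let $z_i\in H_{2k}(\Gamma_i,\Z)$ be the class given by Theorem \ref{thm:quat} for $Q_i$. Put
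\[
z_e:=\iota_*(z_1\times\dots\times z_r)\in H_{2rk}(G(\Q)\cap K,\Z).
\]

The group $\SL_2(\Q_{p_j})$ is perfect. So the K\"unneth formula and Lemma \ref{lem:theta} give
\[
\iota^*\omega_{p_j}=\sum_{i=1}^ru_{ij}\,\theta_{p_j}^{(i)}\qquad(j\leq a),
\]
where $u_{ij}\in R^\times$ and the superscript indicates the factor. Each $\theta^{(i)}_{p_j}$ has square zero. For $e'\in\cE$ we therefore obtain
\[
\pair{c_{e'}}{z_e}=\Big(\prod_je'_j!\Big)\sum_{(Q'_1,\dots,Q'_r)}\ \prod_{i=1}^r\Big(\pair{\theta_{Q'_i}}{z_i}\prod_{j\in Q'_i}u_{ij}\Big),
\]
where the sum is over the tuples of $k$-element sets with $\sum_i1_{Q'_i}=e'$.

A term can be non-zero only if $Q'_i\geq Q_i$ for all $i$. In that case $e'\geq e$, with equality only if $Q'_i=Q_i$ for all $i$. So $\pair{c_{e'}}{z_e}=0$ for $e'<e$. Also $\pair{c_e}{z_e}$ is a unit, because $e_j\leq r<\ell$. The matrix $(\pair{c_{e'}}{z_e})$ is thus triangular and invertible. Corollary \ref{cor:crit}(1) and Lemma \ref{lem:tors} give $\dim\cA_S(K)_\m\geq\#\cE$.

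It remains to estimate $\#\cE$ when $a=2k$, and we may assume that $k\geq2$. The conditions on $e$ say that $e_1=r$ and $e_{2k}=0$, and that the $k-1$ numbers $e_{2j}+e_{2j+1}-r$ have sum zero and non-negative partial sums. The number of $(e_2,\dots,e_{2k-1})$ for which the sum is zero is the middle coefficient of $(1+x+\dots+x^r)^{2k-2}$. This is the largest coefficient, so it is at least $(r+1)^{2k-2}/(2rk)$. For each such vector, some cyclic shift of the $k-1$ pairs has non-negative partial sums. Hence $\#\cE\geq(r+1)^{2k-2}/(2rk^2)$. \qed

\begin{rem}
The proof also bounds the depth of the congruences. If $p_1,\dots,p_a$ are $1$ modulo $\ell^n$, then $M/\cI M$ surjects onto $(\Z/\ell^n\Z)^{\#\cE}$.
\end{rem}

\subsection{Proof of Corollary \ref{cor:GL}}
Let $G$ be the special orthogonal group of a sum of $2r+1$ squares. It has $h=2r$, and it splits at every prime because $2r+1\equiv\pm1\pmod8$ \cite{Gr}. Take $K$ hyperspecial at all $p\notin S$, and let $\pi$ contribute to $\cA_S(K)_\m$.

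By \cite{Ar,Ta}, $\pi$ lies in the packet of a parameter $\boxplus_i\Pi_i[d_i]$ with the infinitesimal character of the trivial representation. The $\Pi_i$ are self-dual, cuspidal and regular algebraic up to twist, so they are tempered \cite{Ca}. The only local Arthur packet containing the Steinberg representation is its tempered $L$-packet, whose parameter is irreducible \cite[Remark 4.8]{HLL}. So the global parameter is a single cuspidal representation $\Pi$ of $\GL_{2r}$. It is Steinberg at $S$. Elsewhere it is unramified, with the Satake parameters of $\pi$. The multiplicity formula gives $m(\pi)=1$, and $\Pi$ determines $\pi$. By Theorem \ref{thm:main}, we obtain at least $\#\cE(r,k,a)$ such $\Pi$.

The Satake isomorphism at $p$ is defined over $\Z[p^{\pm1/2}]$. So for $p\notin S\cup\{\ell\}$, the characteristic polynomial of Frobenius in the Galois representation attached to $\Pi$ is congruent to $\prod_{i=0}^{2r-1}(X-p^i)$. The theorems of Chebotarev and Brauer--Nesbitt identify its semisimplified reduction. \qed

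\subsubsection{Example}
Let $\ell=11$. The $11$-th powers in $\F_{23}^\times$ are $\pm1$, so $(23,2)$ is not classically admissible. Nevertheless, $1\oplus\chi_{11}\oplus\dots\oplus\chi_{11}^5$ arises from a cuspidal representation of $\GL_6$ that is Steinberg at $2$ and $23$ and unramified elsewhere.

\section{Other admissible tuples}\label{sec:other}
\subsection{Proof of Theorem \ref{thm:prime}}
Take $R=\F_\ell$, and let $T$ be as in Lemma \ref{lem:sub}. The root system has a closed subsystem of type $G_2$ or $C_2^{r/2}$, and it is Galois stable. We obtain a homomorphism $\iota:H_1\times\dots\times H_{r/2}\to G$, where each $H_i$ is a simply connected group of type $G_2$ or $C_2$ over $\Q$ that splits at $q$.

Let $H$ be one of the $H_i$, and let $\omega$ be the pullback of $\omega_q$ to $H(\Q_q)$. We use two known facts. First, the congruence kernel of $H$ for $\{\infty,q\}$ is trivial: it is central by \cite[\S9.5]{PlR}, and the corresponding metaplectic kernel is trivial by \cite{PrR}. Second, the classes of topological central extensions of $H(\A)$ by $\R/\Z$ that split over $H(\Q)$ form a group of order at most $2$ \cite{PrR}.

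We claim that $\omega$ is non-zero on $H_2(\Gamma,\Z)$ for every $\{q\}$-arithmetic subgroup $\Gamma\subset H(\Q)$. The argument is Deligne's \cite{De}. Suppose otherwise. Then $\omega|_\Gamma$ lies in $\operatorname{Ext}(H_1(\Gamma,\Z),\F_\ell)$, so the extension defined by $\omega$ has a splitting $s$ over a subgroup of finite index. Any two such splittings agree on a subgroup of finite index. So the groups $s(\Gamma_1)$, for $\Gamma_1$ of finite index, define a group topology on the inverse image of $H(\Q)$ in the extension. By the first fact, its completion is a central extension of $H(\A^{\{q\}})$ by $\F_\ell$, with class $\omega$ on $H(\Q)$. The Baer difference with the given extension of $H(\Q_q)$ is then a central extension of $H(\A)$ by $\F_\ell$ that splits over $H(\Q)$. By \eqref{eq:comm}, two commuting elements of $H(\Q_q)$ have lifts that do not commute. So its class with coefficients in $\R/\Z$ has order $\ell$. This contradicts the second fact, and the claim follows.

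Choose $\{q\}$-arithmetic groups $\Gamma_i\subset H_i(\Q)$ with $\iota(\prod\Gamma_i)\subset K$, and $z_i\in H_2(\Gamma_i,\Z)$ with $\pair{\iota^*\omega_q}{z_i}\neq0$. The groups $H_i(\Q_q)$ are perfect, so the K\"unneth formula gives
\[
\pair{\omega_q^{r/2}}{\iota_*(z_1\times\dots\times z_{r/2})}=(r/2)!\prod_i\pair{\iota^*\omega_q}{z_i}\neq0 .
\]
We conclude by Corollary \ref{cor:crit}(1) and Lemma \ref{lem:tors}. \qed

\subsection{Proof of Theorem \ref{thm:all}}
Here the cycle comes from a torus. By weak approximation in the Lie algebra of $G$, we may prescribe the conjugacy class of a maximal torus $T$ over $\Q$ at finitely many primes. We make $T$ split at $p_1,\dots,p_k$. For each conjugacy class of $W$, we make it unramified of that type at a further prime where $G$ splits. A subgroup of $W$ that meets every conjugacy class is $W$ itself. So the image of the Galois group in $\operatorname{Aut}(X^*)$ contains $W$, where $X^*$ is the character group of $T$. In particular $X^*\otimes\Q$ is absolutely irreducible. Let $L$ be the splitting field of $T$.

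By the $S$-unit theorem for tori, $T(\Q)\cap K$ contains a free abelian group $\Lambda$ of rank $rk$. The evaluation map $\Lambda\otimes X^*\to L^\times$ is injective. Indeed, its kernel is Galois stable, so rationally it has the form $\Lambda_1\otimes X^*$ for a subgroup $\Lambda_1\subset\Lambda$. The elements of $\Lambda_1$ then have finite order, so $\Lambda_1$ is trivial.

Choose an integer $f\geq1$ such that $N_{L/\Q}(\lambda(x))$ lies in $K$, away from the $p_i$, for all $\lambda\in X_*$ and all $x\in\widehat{\mathcal O}_L^\times$ with $x\equiv1\pmod f$. Let $L'$ be the ray class field of $L$ modulo $f$. Fix a generator of $\Z_\ell(1)$. By the injectivity above, the Kummer map
\[
\kappa:\Gal(\ov\Q/L'(\mu_{\ell^\infty}))\longrightarrow\Hom(\Lambda\otimes X^*,\Z_\ell)=\Hom(\Lambda,X_*\otimes\Z_\ell)
\]
has open image. So there are $\tau_1,\dots,\tau_k$ such that $(\kappa(\tau_j))_j:\Lambda\otimes\Z_\ell\to(X_*\otimes\Z_\ell)^k$ has determinant $\delta\neq0$. Fix a prime $u\neq p_1,\dots,p_k$ and a torsion-free open subgroup $K'_u\subset K_u$. Choose $n$ so large that
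\begin{equation}\label{eq:n}
[K_u:K'_u]\,(rk)!\,(\det b)^k\,\delta\not\equiv0\pmod{\ell^n}.
\end{equation}

Let $L_n$ be obtained from $L'(\mu_{\ell^n})$ by adjoining the $\ell^n$-th roots of the image of $\Lambda\otimes X^*$. It is Galois over $\Q$. Let $\mathcal P_j$ be the set of primes that do not divide $u\ell fp_1\cdots p_k$, are unramified in $L_n$, and have $\tau_j|_{L_n}$ as a Frobenius element. It has positive density.

Take distinct $q_j\in\mathcal P_j$. Then $q_j\equiv1\pmod{\ell^n}$ and $q_j$ splits completely in $L'$, so $T$ and $G$ split at $q_j$. Let $\mathfrak q_j$ be the prime of $L$ below a prime of $L_n$ with Frobenius $\tau_j$, and use it to embed $L$ in $\Q_{q_j}$. For a suitable choice of $\log_{q_j}$, the map $\log_{q_j}:\Lambda\to X_*\otimes R$ is the reduction of $\kappa(\tau_j)$. The ideal $\mathfrak q_j$ has a generator $\varpi_j\equiv1\pmod f$. The elements
\[
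w_j(\lambda):=N_{L/\Q}(\lambda(\varpi_j))\in T(\Q)\qquad(\lambda\in X_*)
\]
have valuation $\lambda$ at $q_j$, and lie in $K_v$ for all $v\neq q_j,p_1,\dots,p_k$.

The inclusion of $\Lambda$ and the maps $w_j$ send $\Lambda\times X_*^k\simeq\Z^{2rk}$ into the level of the theorem. Let $z$ be the image of the fundamental class, and put $\omega:=\sum_j\omega_{q_j}$. By \eqref{eq:comm}, the alternating form that $\omega$ defines on $\Lambda\times X_*^k$ vanishes on $\Lambda\times\Lambda$. It pairs $w_j(\lambda)$ with $x\in\Lambda$ to $\pm b(\lambda,\kappa(\tau_j)x)$. So its Pfaffian is $\pm(\det b)^k\delta$, and
\[
\pair{\omega^{rk}}z=\pm(rk)!\,(\det b)^k\,\delta .
\]
By \eqref{eq:n} and Corollary \ref{cor:crit}(2), the tuple is admissible. \qed

\subsection{The remaining cases}
Our conditions are sufficient, and we do not claim that they are necessary. We have not treated odd $t\geq3$, nor the twists of the Steinberg representation that correspond to $U_p=-1$ in \cite{Yoo}. The hypothesis $a\geq k$ in Theorem \ref{thm:main} cannot be weakened with the classes and cycles used here, since $\iota^*\omega_q^{r+1}=0$.

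\appendix
\section{Two reductions of a Shimura curve}\label{app}
Let $D$ be a definite quaternion algebra over $\Q$, split at distinct primes $p$ and $q$. Let $B$ and $D'$ be the quaternion algebras of discriminants $p\cdot\operatorname{disc}D$ and $pq\cdot\operatorname{disc}D$. Then $B$ is indefinite and $D'$ is definite. We identify the adelic points of $B^\times$ and $D^\times$ away from $p$, and those of $B^\times$ and $D'^\times$ away from $pq$.

For a compact open subgroup $V\subset B^\times(\A^{\{p\}})$, let $\Sh(V)$ be the Shimura curve of level $V\cdot\mathcal O_{B_p}^\times$. It is proper, and need not be geometrically connected. A level is \emph{small} if, for some $m\geq4$ prime to $q\cdot\operatorname{disc}B$, its projection to the primes dividing $m$ lies in the principal congruence subgroup of level $m$.

\subsection{Uniformization at $p$}
\begin{thm}[\v Cerednik, Drinfeld; {\cite[III.5]{BC}}]\label{thm:CD}
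There are isomorphisms of rigid curves over $\C_p$
\[
\Sh(V)^{\mathrm{an}}\simeq D^\times\backslash\big(\Omega\times\Z\times D^\times(\A^{\{p\}})/V\big),
\]
compatible with changes of $V$ and with right translation by $D^\times(\A^{\{p\}})$. Here $D^\times$ acts on $\Z$ through the valuation at $p$ of the reduced norm.
\end{thm}

\subsection{The special fiber at $q$}
Let $V^q$ be a small level away from $pq$. Let $X$, $X_0$ and $X_1$ be the Shimura curves with level $V^q$ away from $pq$, and with level $\GL_2(\Z_q)$, $\Gamma_0(q)$ and $\Gamma_1(q)$ at $q$, respectively.

\begin{thm}[Deligne--Rapoport, Buzzard, Ribet]\label{thm:DR}
\leavevmode
\begin{enumerate}
\item Over $\Z_q$, the curve $X$ has a smooth proper model and $X_0$ has a regular proper model. The special fiber of $X_0$ consists of two copies of that of $X$, crossing transversally at the supersingular points. Both degeneracy maps extend to the models. Changes of $V^q$ and translations away from $pq$ extend to \'etale maps that preserve each of the two copies.
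\item The model of $X_0$ carries a finite flat group scheme $C$ of order $q$, generically multiplicative on one copy and generically \'etale on the other. Over $\Q_q$, the cover $X_1\to X_0$ is the scheme of generators of $C$.
\item The set of supersingular points over $\ov\F_q$ is $D'^\times\backslash D'^\times(\A_f)/V^q\mathcal O_{D'_p}^\times\mathcal O_{D'_q}^\times$, compatibly with changes of $V^q$ and translations away from $pq$.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite{DR} and \cite[\S4]{Bu}; adding level structure prime to $q$ only replaces the models by finite \'etale covers. For (3) see \cite{R89} and \cite[Chapter 6]{RZ}.

\subsection{Residues}
Let $\ell\neq q$, and let $A$ be $R$ or $\Q_\ell/\Z_\ell$. Fix an embedding $\ov\Q\subset\ov\Q_q$ and a generator of $\Z_\ell(1)$. Let $\mathcal O_s$ be the strict henselization of the model of $X_0$ at a supersingular point $s$. In this regular local ring $q=xy$, where $x$ and $y$ are equations of the multiplicative and the \'etale copy. By \cite[Expos\'e XV]{SGA}, the Kummer class of $x$ identifies $H^1_{\text{\'et}}(\mathcal O_s\otimes_{\Z_q^{\mathrm{nr}}}\ov\Q_q,A)$ with $A$. The identification does not depend on the choice of $x$, because $\mathcal O_s^\times$ is $\ell$-divisible. Restriction therefore gives a map
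\[
\res_s:H^1_{\text{\'et}}(X_{0,\ov\Q},A)\longrightarrow A,
\]
which factors through the geometric component whose reduction contains $s$.

\begin{lem}\label{lem:res}
\leavevmode
\begin{enumerate}
\item If $\phi$ is a change of $V^q$ or a translation away from $pq$, then $\res_s(\phi^*\xi)=\res_{\phi(s)}(\xi)$.
\item The map $\res_s$ kills the classes pulled back from $X$ by either degeneracy map.
\item If $q\equiv1\pmod{\ell^n}$, the class of the subcover of degree $\ell^n$ of $X_1\to X_0$ has residue in $R^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) holds because $\phi$ is \'etale and preserves the multiplicative copy. In (2), the restriction factors through the geometric generic fiber of a strict henselization of the smooth model of $X$. This has trivial $H^1$ by local acyclicity.

For (3), the classification of Tate and Oort \cite{TO} gives $C=\operatorname{Spec}\mathcal O_s[Z]/(Z^q-cZ)$, where $c$ divides $q$ and $C$ is \'etale exactly where $c$ is invertible. So $x$ divides $c$ and $y$ does not. Hence $c$ is a unit multiple of $x$. The scheme of generators is $Z^{q-1}=c$, and the assertion follows.
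\end{proof}

\end{document}
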